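\documentclass[aps,prd,a4paper,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Stabilization of Nonlinear Higher Derivative Gravity with Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Lim removed the Ostrogradski instability of $\alpha R^2+\beta R_{\mu\nu}R^{\mu\nu}$ gravity at the linear level by adding Lorentz violating constraints. They left open whether the resulting theory has a nonlinear completion. We construct one that is local, is invariant under foliation preserving diffeomorphisms, and has their reduced linear dynamics in every helicity sector. For asymptotically flat or de Sitter data of any size, the second class constraints are nondegenerate and there are three degrees of freedom. The Hamiltonian is non-negative, vanishes only in the vacuum, and bounds the higher derivative terms. Near Minkowski space the Cauchy problem is locally well posed, and solutions obey a time independent bound in the energy norm of the linear theory. After adding a six-derivative kinetic term with arbitrarily small coefficient, all sufficiently small smooth data evolve for all time.
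\end{abstract}
\maketitle

\section{Introduction}

Ostrogradski's instability \cite{Woodard} does its damage through interactions. Consider the fourth order oscillator
\begin{equation}
S=\frac12\int dt\,\left[\ddot x^2-(\omega_1^2+\omega_2^2)\dot x^2+\omega_1^2\omega_2^2x^2\right],\qquad \omega_1>\omega_2>0 .
\end{equation}
Its Hamiltonian is the difference of two oscillator energies, yet all its solutions are bounded. Once the two modes are coupled, energy conservation no longer prevents both from growing. A proposed cure therefore has to be tested in the interacting theory.

The case that concerns us is Stelle's action \cite{Stelle},
\begin{equation}\label{stelle}
S=\frac{M_P^2}{2}\int d^4x\sqrt{-g}\left(R-2\Lambda+\alpha R^2+\beta R_{\mu\nu}R^{\mu\nu}\right),
\end{equation}
which is renormalizable but contains a massive spin-2 ghost. Building on \cite{CFLT}, Chen and Lim \cite{CL} added auxiliary fields to its quadratic action around Minkowski and de Sitter space. The resulting constraints leave two helicity-2 modes and one helicity-0 mode, with positive energy and with four spatial derivatives. Akita and Kobayashi \cite{AK} extended the method to more general Lagrangians on cosmological backgrounds. Both papers treat linear perturbations only, and both pose the nonlinear theory as an open problem.

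Several related nonlinear theories are known. Aoki \cite{Aoki} completes quadratic gravity with an infinite series of curvature terms that keeps the massive spin-2 mode. With a preferred foliation, as in Ho\v{r}ava gravity \cite{Horava}, one can keep only the magnetic part of the Weyl term \cite{DSSY}. General terms mixing time and space derivatives bring in a new unstable scalar \cite{Coates}. Auxiliary constraints can fix the number of modes while allowing $k^4$ dispersion \cite{Yao,Sangtawee}, but a mode count does not determine the sign of the nonlinear energy.

The closest result on the energy is due to Bellor\'in, Restuccia and Sotomayor \cite{BRS}. They proved positivity in a Ho\v{r}ava model whose higher derivative term is the squared Cotton tensor. That term is special because it is conformally covariant. Other curvature terms spoil the Lichnerowicz equation \cite{OSY}, and the theory of \cite{CL} needs both a squared Ricci tensor and a mixed derivative term.

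In this paper we construct a nonlinear completion of the theory of \cite{CL} and prove its stability. We build the higher derivative terms from the scalar-flat metric in the conformal class of each slice. They then act as a non-negative source in the Lichnerowicz equation without changing its differential operator. The conformal variables are those of York \cite{York} and of Fischer and Moncrief \cite{FM}, used here to define the interactions.

Section \ref{sec:action} gives the action, and section \ref{sec:quad} checks its linearization. In section \ref{sec:mink} we solve the constraints, bound the Hamiltonian and study the evolution. Section \ref{sec:ds} treats de Sitter space, and section \ref{sec:concl} lists what remains open. The analytic proofs are in the appendices. We omit the overall factor $M_P^2/2$ from now on.

\section{Higher derivative gravity: nonlinear action}\label{sec:action}

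We first record the theory to be completed. Let $2E_{ij}$ be the transverse traceless (TT) metric perturbation around Minkowski space. In \cite{CL}, $\ddot E_{ij}$ is replaced by $\ddot E_{ij}-\lambda_{ij}$ and the term $4\beta\lambda^{ij}\nabla^2E_{ij}$ is added. A similar step is taken in the other sectors. No helicity-1 mode survives, and the reduced brackets and Hamiltonians found there are those of
\begin{align}
L_{\rm T}&=2Q^{ij}(1-2\beta\nabla^2)\dot E_{ij}-Q^{ij}(1-2\beta\nabla^2)Q_{ij}-E^{ij}(-\nabla^2+3\beta\nabla^4)E_{ij},\label{LT}\\
L_{\rm S}&=2q(\kappa_0-\kappa_1\nabla^2)\dot\Psi-q(\kappa_0-\kappa_1\nabla^2)q-\Psi(c_0-c_1\nabla^2+c_2\nabla^4)\Psi .\label{LS}
\end{align}
On shell $Q_{ij}=\dot E_{ij}$ and $q=\dot\Psi$. The scalar coefficients depend on $\alpha$, $\beta$ and a free constant $A$. For example, $\alpha=0$ and $A=-8$ give $(\kappa_0,\kappa_1,c_0,c_1,c_2)=(2,16\beta,2/\beta,2,32\beta)$.

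We assume the parameters are stable: $\beta,\kappa_0,\kappa_1,c_2>0$, and $c_0+c_1k^2+c_2k^4>0$ for all $k\geq0$. Then
\begin{equation}
c_0+c_1k^2+c_2k^4=(m_0-m_2k^2)^2+m_1k^2,\qquad m_0=\sqrt{c_0},\quad m_2=\sqrt{c_2},\quad m_1=c_1+2m_0m_2 .
\end{equation}
Evaluating at $k^2=m_0/m_2$ shows that $m_1>0$.

By a \emph{completion} we mean a local action with three properties:
\begin{itemize}
\item It is invariant under $t\to t'(t)$, $x^i\to x'^i(t,x)$.
\item It becomes general relativity when the higher derivative terms and the scalar are dropped.
\item Its linearization reduces to (\ref{LT}) and (\ref{LS}).
\end{itemize}

Write the spacetime metric as
\begin{equation}
ds^2=-N^2dt^2+g_{ij}(dx^i+N^idt)(dx^j+N^jdt),\qquad g_{ij}=u^4\gamma_{ij},\quad N=\chi/u .
\end{equation}
From here on $D_i$, $\Delta$, $R_{ij}$, $R$ and all index contractions refer to $\gamma_{ij}$. Define the velocities
\begin{equation}
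v_{ij}=\tfrac12\left(\dot\gamma_{ij}-\mathcal L_{\vec N}\gamma_{ij}\right)^{\rm TF},\qquad \nu=\dot\Psi-N^i\partial_i\Psi ,
\end{equation}
where TF denotes the trace-free part. The ADM Lagrangian of general relativity is
\begin{equation}\label{EH}
\sqrt\gamma\left[\frac{u^7}{\chi}|v|^2+\chi uR-8\chi\Delta u\right]-\frac23N\sqrt g\,K^2 ,
\end{equation}
with $K$ the mean curvature. We shift $K\to K-\lambda$, as was done for $\ddot E_{ij}$, and integrating out $\lambda$ removes the last term. What remains is general relativity in maximal slicing \cite{BR}. The first term can be written as $2Q^{ij}v_{ij}-\chi u^{-7}|Q|^2$ with an auxiliary traceless tensor $Q_{ij}$.

The spin-2 ghost of (\ref{stelle}) comes from its Weyl squared part, which depends only on the conformal geometry. This suggests building the new terms from $\gamma_{ij}$, with the split $g=u^4\gamma$ fixed by the constraint $R=0$. Our action is
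\begin{align}\label{action}
S=\int dt\,d^3x\sqrt\gamma\,\Big\{&2Q^{ij}v_{ij}+4\beta D^kQ^{ij}D_kv_{ij}+2\kappa_0q\nu+2\kappa_1D^kqD_k\nu+2\epsilon\left(\Delta Q^{ij}\Delta v_{ij}+\Delta q\,\Delta\nu\right)\nonumber\\
&+\eta R-\chi\left(8\Delta u+u^{-7}|Q|^2+\sigma\right)-\zeta\left(\rho-\sigma+2\beta\Delta\sigma\right)\Big\},
\end{align}
together with the ADM boundary term of $g_{ij}$, where
\begin{equation}\label{rho}
\rho=2\beta|DQ|^2+3\beta R_{ij}R^{ij}+\kappa_0q^2+\kappa_1|Dq|^2+(m_0\Psi+m_2\Delta\Psi)^2+m_1|D\Psi|^2+\epsilon\left(|\Delta Q|^2+(\Delta q)^2\right)\geq0 .
\end{equation}
The fields $\gamma_{ij},Q_{ij},\Psi,q,N^i,u,\chi,\sigma,\zeta,\eta$ are varied independently. At infinity $u,\chi,\zeta,\eta\to1$ and $\sigma\to0$. The completion has $\epsilon=0$. We carry the six-derivative coupling $\epsilon\geq0$ along because Theorem \ref{thm:global} needs it.

The multiplier $\eta$ imposes $R=0$. The pair $(\sigma,\zeta)$ spreads the energy density $\rho$ over the length $\sqrt{2\beta}$ before it sources $u$. This does not affect the linear theory, but it will let the energy control $u$ pointwise. The scalar $\Psi$ is kept as a separate field, like the scalar of $f(R)$ gravity in the Einstein frame.

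The action has the required symmetry if $\chi$, $\zeta$ and $\eta$ transform like the lapse. For $\beta=\epsilon=0$ and $\Psi=q=0$ it is the first term of (\ref{EH}) plus $\sqrt\gamma(\eta-\chi u)R$. This extra term only fixes the redundancy $\gamma\to\Omega^4\gamma$, $u\to u/\Omega$, $\chi\to\chi/\Omega$, so we recover general relativity.

\section{Quadratic action around Minkowski background}\label{sec:quad}

Set $\epsilon=0$ and expand around $\gamma_{ij}=\delta_{ij}$, $u=\chi=\zeta=\eta=1$, with all other fields zero. Since $\rho$ is quadratic in the fluctuations, the linear equations give $\delta\sigma=0$ and $\nabla^2\delta u=\nabla^2\delta\chi=0$. Hence $u$, $\chi$, $\sigma$ and $\zeta$ are unperturbed at this order.

\subsection{Helicity-2 sector}

For $\gamma_{ij}=\delta_{ij}+2E_{ij}$ we have $v_{ij}=\dot E_{ij}$ and $R_{ij}=-\nabla^2E_{ij}$ at first order. At second order $\int\sqrt\gamma R=-\int(\partial E)^2$. Substitution in (\ref{action}) gives (\ref{LT}), so
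\begin{equation}\label{disp}
\omega^2=\frac{k^2+3\beta k^4}{1+2\beta k^2}.
\end{equation}

\subsection{Helicity-1 sector}

The shift imposes $(1-2\beta\nabla^2)\partial^jQ_{ij}=0$. The operator $1-2\beta\nabla^2$ is invertible, so the helicity-1 part of $Q_{ij}$ vanishes. The helicity-1 part of $\gamma_{ij}$ is pure gauge, and nothing propagates.

\subsection{Helicity-0 sector}

The same equation removes the helicity-0 part of the traceless tensor $Q_{ij}$. The constraint $R=0$ removes the gauge invariant helicity-0 part of $\gamma_{ij}$. Only $(\Psi,q)$ remains, and its Lagrangian is (\ref{LS}). We have shown the following.

\begin{theorem}\label{thm:lin}
For every stable choice of parameters, the action (\ref{action}) with $\epsilon=0$ is a completion of the constrained theory of \cite{CL}.
\end{theorem}

\section{Stabilization by constraints in Minkowski background}\label{sec:mink}

In the next two subsections $\epsilon\geq0$ and the fields are of arbitrary size. The slice is an orientable three-manifold with one asymptotically flat end. The metric $\gamma$ is smooth and complete, with $\partial^n(\gamma_{ij}-\delta_{ij})=O(r^{-\tau-n})$ for some $\tau>1/2$. The fields $Q_{ij}$, $q$, $\Psi$ and all their derivatives are square integrable.

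\subsection{Constraints}

The momenta conjugate to $\gamma_{ij}$ and $\Psi$ are
\begin{equation}\label{momenta}
\pi^{ij}=\sqrt\gamma\,(1-2\beta\Delta+\epsilon\Delta^2)Q^{ij},\qquad p=2\sqrt\gamma\,(\kappa_0-\kappa_1\Delta+\epsilon\Delta^2)q .
\end{equation}
Both operators are elliptic and bounded below by a positive constant, so $(Q,q)$ can always be traded for $(\pi,p)$. The tracelessness of $Q$ becomes $\tr\pi=0$, which we impose with a multiplier $\mu$. The Hamiltonian is
\begin{equation}\label{H}
H=\int d^3x\left\{\sqrt\gamma\,(\chi\,\mathcal C_1+\zeta\,\mathcal C_2-\eta R)+\mu\,\tr\pi+N^i\mathcal H_i\right\}+\mathcal M[\gamma]-8\oint\partial_iu\,dS^i .
\end{equation}
Here $\mathcal H_i=-2D_j\pi^j{}_i+p\,\partial_i\Psi$ and $\mathcal M[\gamma]=\oint(\partial_j\gamma_{ij}-\partial_i\gamma_{jj})dS^i$. The two surface terms add up to the ADM integral of $g_{ij}$.

The momenta of $\chi,\zeta,u,\sigma$ vanish. Preserving these four primary constraints gives four secondary ones:
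\begin{align}
\mathcal C_1&\equiv8\Delta u+u^{-7}|Q|^2+\sigma\approx0, & \mathcal C_2&\equiv\rho-(1-2\beta\Delta)\sigma\approx0,\label{C12}\\
\mathcal C_3&\equiv L\chi\approx0, & \mathcal C_4&\equiv(1-2\beta\Delta)\zeta-\chi\approx0,\label{C34}
\end{align}
where $L=-8\Delta+7u^{-8}|Q|^2$. Because $\rho$ contains none of the four fields, these equations can be solved one after another.

The resolvent of $\Delta$ preserves positivity and integrals, so $\mathcal C_2$ gives
\begin{equation}\label{sigma}
\sigma\geq0,\qquad \int\sqrt\gamma\,\sigma=\int\sqrt\gamma\,\rho .
\end{equation}
The equation $\mathcal C_1=0$ has the subsolution $1$ and the supersolution $1+(-8\Delta)^{-1}(|Q|^2+\sigma)$. Both tend to $1$ at infinity, so there is a solution $u\geq1$ between them. It is the only positive solution tending to $1$, by the maximum principle, because $u^{-7}$ is decreasing.

Likewise $\mathcal C_3=0$ has the supersolution $1$ and the subsolution $1-(-8\Delta)^{-1}(7|Q|^2)$. Its solution is unique, and the strong maximum principle gives $0<\chi\leq1$. Finally $\mathcal C_4=0$ determines $\zeta$.

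The primary constraints commute with each other. Their brackets with the secondary constraints form, up to signs, the Hessian of $H$ in $(\chi,\zeta;u,\sigma)$:
\begin{equation}
\begin{pmatrix}0&\mathcal A\\ \mathcal A^\dagger&*\end{pmatrix},\qquad
\mathcal A=-\begin{pmatrix}L&-1\\0&1-2\beta\Delta\end{pmatrix}.
\end{equation}
The operators $L$ and $1-2\beta\Delta$ are positive and invertible on decaying functions. Hence $\mathcal A$, the Hessian and the full matrix of brackets are invertible, and the eight constraints are second class. Eliminating them leaves the brackets of $(\gamma,\pi,\Psi,p)$ unchanged.

The constraints $R\approx0$ and $\tr\pi\approx0$ each commute with themselves, and
\begin{equation}
\Big\{\int\sqrt\gamma fR,\ \int\mu\,\tr\pi\Big\}\approx-2\int\sqrt\gamma\,f\Delta\mu .
\end{equation}
This pair is therefore second class as well. Its preservation gives Poisson equations for $\eta$ and $\mu$, and Dirac's algorithm ends. The $\mathcal H_i$ generate spatial diffeomorphisms and are first class. Of the 14 variables $(\gamma,\pi,\Psi,p)$ there remain $14-2-6=6$ per point.

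\begin{theorem}\label{thm:dof}
For all data as above, (\ref{C12}) and (\ref{C34}) have a unique solution with $u>0$, and the lapse obeys $0<N\leq1$. The second class constraints are nondegenerate at every point of the constraint surface. The theory has three degrees of freedom there, the same number as its linearization.
\end{theorem}

\subsection{Reduced Hamiltonian}

On the constraint surface only the surface terms of (\ref{H}) remain. Integrating $\mathcal C_1$ and using (\ref{sigma}) gives the exact expression
\begin{equation}\label{HR}
H_R=\mathcal M[\gamma]+\int d^3x\sqrt\gamma\left(u^{-7}|Q|^2+\rho\right).
\end{equation}
We now use the positive mass theorem \cite{SY,Witten,Bartnik}. A complete asymptotically flat three-manifold with the above decay, and with integrable $R\geq0$, has $\mathcal M\geq0$. Equality holds only for Euclidean space. This applies to $\gamma$, since $R=0$.

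If $H_R=0$, then $\gamma$ is flat and $Q=q=\Psi=0$. The constraints then give $u=\chi=1$.

\begin{theorem}\label{thm:pos}
For all data on the constraint surface,
\begin{equation}\label{bound}
H_R\geq\int d^3x\sqrt\gamma\,\rho\geq\beta\int d^3x\sqrt\gamma\left(2|DQ|^2+3R_{ij}R^{ij}\right)\geq0 ,
\end{equation}
and $H_R=0$ only for Minkowski space.
\end{theorem}

Since $H_R$ is conserved, (\ref{bound}) controls the higher derivative terms throughout the evolution of a solution of any amplitude.

\subsection{Evolution}

We now work on $\mathbb R^3$ and ask whether small disturbances stay small. Let $\epsilon=0$ first. Appendix \ref{app:A} shows that for small data one can choose coordinates, in the manner of Dirac's gauge \cite{Dirac}, in which
\begin{equation}\label{gauge}
\gamma_{ij}=\Omega^4(\delta_{ij}+2E_{ij}),\qquad \partial_jE_{ij}=E_{ii}=0 .
\end{equation}
The constraints then determine all fields from canonical variables $z=(E,P,\Psi,p)$, with $P$ also TT. In these variables
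\begin{equation}\label{expansion}
H_R(z)=\|z\|^2+O(\|z\|^3),
\end{equation}
where $\|z\|^2$ is the Hamiltonian of the linear theory (\ref{LT}), (\ref{LS}).

The important point is that $H_R$ is analytic in this very norm, so the remainder in (\ref{expansion}) needs no extra derivatives. Conservation of $H_R$ then confines a solution near the vacuum. Write $\|z\|_n=\sum_{|I|\leq n}\|\partial^Iz\|$, and call $z$ smooth if all these norms are finite. Appendix \ref{app:B} proves the next two statements.

\begin{theorem}\label{thm:local}
Let $\epsilon=0$. There are constants $r_0,C>0$ with the following property. Every smooth $z_0$ with $\|z_0\|\leq r_0$ evolves into a smooth solution of the field equations of (\ref{action}), unique in the gauge (\ref{gauge}). It exists at least for $|t|\leq(C\|z_0\|_1)^{-1}$, and it continues for as long as $\|z(t)\|_1$ stays bounded. On its whole interval of existence,
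\begin{equation}
\|z(t)\|\leq2\|z_0\|,\qquad \sup_x|g_{ij}-\delta_{ij}|\leq C\|z_0\|,\qquad \sup_x|N-1|\leq C\|z_0\|^2 .
\end{equation}
\end{theorem}

For $\epsilon>0$ the denominator of (\ref{disp}) gains a term $\epsilon k^4$. The linear theory is unchanged through fourth order in derivatives, but its frequencies become bounded. The energy alone is then enough to continue a solution. The appropriate norm is
\begin{equation}\label{Bnorm}
\|\partial\gamma\|_{H^1}+\|\pi\|_{H^{-2}}+\|\Psi\|_{H^2}+\|p\|_{H^{-2}} ,
\end{equation}
and smoothness is defined with respect to it as before.

\begin{theorem}\label{thm:global}
Let $\epsilon>0$, however small. There are $r_0,C>0$, depending on $\epsilon$, with the following property. All smooth constrained data for which (\ref{Bnorm}) is at most $r_0$ evolve into a smooth solution for all $t\in\mathbb R$. At each time there are spatial coordinates in which (\ref{Bnorm}) and $\sup|g_{ij}-\delta_{ij}|$ are at most $C\sqrt{H_R}$. Moreover $\sup|N-1|\leq CH_R$.
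\end{theorem}

Neither theorem assumes any symmetry, weighted decay, or smallness of higher derivatives of the data.

\section{Stabilization by constraints in de Sitter background}\label{sec:ds}

For $\Lambda=3H_0^2$ the last term of (\ref{EH}) is replaced by $N\sqrt g$ times
\begin{equation}
-\tfrac23K^2-2\Lambda=-\tfrac23(K-3H_0)^2-4H_0K .
\end{equation}
The term linear in $K$ is a total derivative, and the shift by $\lambda$ removes the square. We arrive at the same action (\ref{action}). The cosmological constant enters through the boundary condition $\gamma_{ij}\to e^{2H_0t}\delta_{ij}$, and de Sitter space in flat slicing is an exact solution.

\subsection{Quadratic action}

The de Sitter results of \cite{CL} use conformal time, a scale factor $a$ with Hubble rate $H_*$, and the constant $c=1+8H_*^2(\beta+3\alpha)>0$. Put $\gamma_{ij}=ca^2(\delta_{ij}+2E_{ij})$ and $\chi=\zeta=\eta=\sqrt c\,a$, so that $H_0=H_*/\sqrt c$. For $\epsilon=0$, eliminating $Q_{ij}$ gives
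\begin{equation}
L_{\rm T}=\dot E^{ij}(ca^2-2\beta\nabla^2)\dot E_{ij}-E^{ij}(-ca^2\nabla^2+3\beta\nabla^4)E_{ij},
\end{equation}
which is their reduced helicity-2 theory. The helicity-1 sector is empty, by the argument of section \ref{sec:quad}.

In the helicity-0 sector they use a different constraint from the one in Minkowski space. Their reduced Hamiltonian consists of the structures $p^2/a^2$, $a^4\Psi^2$, $a^2(\partial\Psi)^2$ and $(\nabla^2\Psi)^2$ with constant coefficients.\footnote{The last structure is printed in \cite{CL} with a single gradient. Dimensional analysis and the preceding Hamiltonian there both require the Laplacian.} Our scalar sector has the same form when $\kappa_1=0$. It therefore reproduces theirs, whenever theirs is positive definite, for suitable $\kappa_0,m_0,m_1,m_2$.

\subsection{Reduced Hamiltonian}

Return to proper time. The canonical transformation $\gamma=e^{2H_0t}\tilde\gamma$, $\pi=e^{-2H_0t}\tilde\pi$ makes the boundary condition time independent. It changes the Hamiltonian by a multiple of $\int\tr\pi$, which is absorbed into $\mu$.

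On each slice the data are asymptotically flat in the coordinates $e^{H_0t}x^i$, and the constraints are again (\ref{C12}) and (\ref{C34}). The proofs of Theorems \ref{thm:dof} and \ref{thm:pos} involve one slice only, and they allow $\kappa_1=0$. They give the following.

\begin{theorem}
With de Sitter boundary conditions, the conclusions of Theorem \ref{thm:dof} hold for data of any size. The reduced Hamiltonian is (\ref{HR}). It obeys (\ref{bound}) at every time and vanishes only for de Sitter space.
\end{theorem}

As in the linear theory, this Hamiltonian depends explicitly on time and is not conserved.

\section{Conclusion}\label{sec:concl}

The stabilized linear theory of \cite{CL} has an interacting completion in which the ghost does not return. The mode count and the positivity of the energy hold on the entire constraint surface, in both backgrounds. Near Minkowski space the nonlinear evolution is well posed and is bounded by the energy of the linear theory.

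Theorems \ref{thm:dof} and \ref{thm:pos} use only that $\rho$ is non-negative, integrable and independent of $u,\chi,\sigma,\zeta$. They remain true if terms such as $|D^nR_{ij}|^2$ are added to $\rho$ with positive coefficients. The graviton dispersion relation can thus be made as steep as one wishes without losing either property.

The completion is not unique. It is tied to (\ref{stelle}) through its linearization, and we do not claim that its phase space is a submanifold of Stelle's nonlinear phase space. We have not proved global existence at $\epsilon=0$, and we have not studied the de Sitter evolution or the decay of perturbations. Renormalizability also remains open. The helicity-2 propagator is that of \cite{CL}, but loops would also involve the instantaneous auxiliary fields.

\appendix

\section{The Hamiltonian on the energy space}\label{app:A}

\subsection{Function spaces}

On $\mathbb R^3$ let $X=\{f\in L^6:\partial f\in H^1\}$ and $W=\dot H^{-1}\cap L^2$. Their squared norms have Fourier weights $k^2(1+k^2)$ and $(1+k^2)/k^2$. The duals $X^*$ and $W^*$ have the reciprocal weights. These weights, the embedding $\dot H^1\subset L^6$ and H\"older's inequality give the following facts.
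\begin{itemize}
\item[(a)] $H^2\subset X\subset L^\infty$, and so $L^1\subset X^*\subset H^{-2}$.
\item[(b)] $X$ is an algebra. Multiplication by an element of $X$ is bounded on $L^2$, $\dot H^1$, $H^1$, $H^2$ and their duals, and hence on $W$ and $W^*$.
\item[(c)] A product of two $H^1$ functions lies in $L^1\cap L^3\subset W$. A derivative of an $H^1$ function lies in $W$.
\item[(d)] $\nabla^2:X\to W$ and $1-2\beta\nabla^2:W\to X^*$ are isomorphisms.
\end{itemize}
Set $s=1$ if $\epsilon=0$ and $s=2$ if $\epsilon>0$. We work in a small ball around the origin of
\begin{equation}
\mathcal B=X\times H^{-s}\times H^2\times H^{-s}\ \ni\ Z=(\gamma-\delta,\pi,\Psi,p).
\end{equation}
All maps below are real analytic. After shrinking the ball once, each of their derivatives is bounded on it.

\subsection{Analyticity}

By (b), the Christoffel symbols $\Gamma\in H^1$ and $R_{ij}\in L^2$ are analytic in $\gamma$. We use the identity
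\begin{equation}
\sqrt\gamma R=\partial_k\left[\sqrt\gamma\,(\gamma^{ij}\Gamma^k_{ij}-\gamma^{ik}\Gamma^j_{ij})\right]-\mathcal G,\qquad
\mathcal G=\sqrt\gamma\,\gamma^{ij}\left(\Gamma^k_{ij}\Gamma^l_{kl}-\Gamma^l_{ik}\Gamma^k_{jl}\right).
\end{equation}
With (c), it shows that $\sqrt\gamma R\in W$ is analytic. It also shows that $\mathcal M[\gamma]=\int\mathcal G$ when $R=0$ and $\gamma$ decays as in section \ref{sec:mink}. We take $\int\mathcal G$ as the definition of $\mathcal M$ on $\mathcal B$. This functional is analytic, and for $\gamma=\delta+2E$ its quadratic part is $\int(\partial E)^2$.

It is convenient to extend $H_R$ to the whole ball by conformal invariance. This takes three steps.

\emph{Step 1.} The operator $\sqrt\gamma\Delta=\partial_i\sqrt\gamma\gamma^{ij}\partial_j:X\to W$ is analytic in $\gamma$. By (d) and the implicit function theorem, $(-8\Delta+R)\Omega=0$ has a unique small solution $\Omega-1\in X$, analytic in $\gamma$. Replace $(\gamma,\pi)$ by $(\Omega^4\gamma,\Omega^{-4}\pi^{\rm TF})$. The new pair satisfies $R=\tr\pi=0$, and it is used in the next two steps.

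\emph{Step 2.} The operators in (\ref{momenta}) are defined by their quadratic forms on $H^s$. These forms are analytic in $\gamma$, because $\Gamma\cdot H^1\subset L^2$ and $\partial\Gamma\cdot H^2\subset L^2$. They are coercive at $\gamma=\delta$. Hence $Q,q\in H^s$ and $\rho\in L^1$ are analytic in $Z$.

\emph{Step 3.} The operator $\sqrt\gamma(1-2\beta\Delta):X\to W^*$ is analytic in $\gamma$, and so is its transpose $W\to X^*$. By (a) and (d), $\mathcal C_2=0$ determines $\sigma\in W$ analytically. Since $|Q|^2\in W$, the implicit function theorem applied to $\mathcal C_1,\mathcal C_3,\mathcal C_4$ then gives $u-1$, $\chi-1$ and $\zeta-1$ in $X$. They are analytic in $Z$ and of order $\|Z\|_{\mathcal B}^2$. By (a) the same bound holds pointwise.

Formula (\ref{HR}) now defines an analytic function $\tilde H(Z)$. It is invariant under $(\gamma,\pi)\to(e^w\gamma,e^{-w}\pi)$ for small $w\in X$. For $\gamma=\delta+2E$ the scalar curvature has no linear term, so $\Omega-1$ is of second order. Therefore
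\begin{align}\label{quadH}
\tilde H=\int d^3x\,\Big[&(\partial E)^2+3\beta(\nabla^2E)^2+\pi^{\rm TF}(1-2\beta\nabla^2+\epsilon\nabla^4)^{-1}\pi^{\rm TF}\nonumber\\
&+\tfrac14p\,(\kappa_0-\kappa_1\nabla^2+\epsilon\nabla^4)^{-1}p+\Psi(c_0-c_1\nabla^2+c_2\nabla^4)\Psi\Big]+O(\|Z\|_{\mathcal B}^3).
\end{align}
When $\tr\pi=0$, the flat trace of $\pi$ is of second order. The quadratic part of (\ref{quadH}) is then comparable to $\|Z\|_{\mathcal B}^2$.

To recover the field equations, consider a solution of Hamilton's equations for $\tilde H+\int(N^i\mathcal H_i+\mu\,\tr\pi)$ with $\mathcal H_i=\tr\pi=0$. Rescaling it by $\Omega(t)$ as in Step 1 changes only $\mu$. On the surface $R=\tr\pi=0$, the function $\tilde H$ agrees with (\ref{H}) at $N^i=0$ once $u,\chi,\sigma,\zeta$ are eliminated. The map $(\sqrt\gamma R,\tr\pi)$ is a submersion by (d). The differentials of the two functions thus differ by multiples of the differentials of these constraints, which supply $\eta$ and adjust $\mu$. The rescaled curve solves the field equations of (\ref{action}).

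\subsection{Choice of coordinates}

Let $y=x+\xi$ with $\partial\xi$ small in $X$, and let $\gamma'$ be the metric in the coordinates $y$. We require
\begin{equation}
\frac{\partial}{\partial y^b}\left(\frac{3\gamma'_{ab}}{\gamma'_{cc}}\right)=0 .
\end{equation}
Expressed as a function of $x$, the left side lies in $H^1$ and is analytic in $(\gamma,\partial\xi)$. Its linearization in $\xi$ is $-(\nabla^2\xi_a+\frac13\partial_a\partial_b\xi_b)$. This is an isomorphism onto $H^1$, with $\xi$ taken modulo constants.

The implicit function theorem gives a solution with $\|\partial\xi\|_X\leq C\|\gamma-\delta\|_X$. Then $3\gamma'_{ab}/\gamma'_{cc}=\delta_{ab}+2E_{ab}$ with $E$ TT, which is the gauge (\ref{gauge}). By the chain rule and (b), the coordinate change and the rescaling increase $\|Z\|_{\mathcal B}$ by at most a constant factor.

The function $\tilde H$ is invariant under such coordinate changes. This is evident for every term except $\mathcal M$. If $\gamma-\delta$ and $\xi$ are smooth with compact support, then $\mathcal M=-\int\sqrt\gamma R$ is invariant. Such fields are dense, with $\xi$ taken modulo translations. The general case follows because $\mathcal M$ and the pullback are continuous.

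Finally we note a principle due to Ebin and Marsden \cite{EM}. A field $Z$ is smooth exactly when its translate depends smoothly, in $\mathcal B$, on the translation vector. A $C^\infty$ map that commutes with translations therefore sends smooth fields to smooth fields. This applies to $\Omega$, $\partial\xi$, the auxiliary fields and the multipliers. In particular the change to the gauge (\ref{gauge}) preserves smoothness.

\section{The Cauchy problem}\label{app:B}

\subsection{Proof of Theorem \ref{thm:local}}

\emph{Reduction.} Take $\gamma=\delta+2E$ and split $\pi=\frac12P+\pi^\perp$, where $P$ is TT and $\pi^\perp$ has no TT part in the flat metric. Then $\int\pi^{ij}\dot\gamma_{ij}=\int P^{ij}\dot E_{ij}$.

For $\xi\in X$, both $\mathcal L_\xi\gamma$ and $\xi^i\partial_i\Psi$ lie in $H^1$. Hence $(\tr\pi,\mathcal H_i)$ is an analytic map into $H^{-1}\times X^*$. At $E=0$ its dependence on $\pi^\perp$ is
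\begin{equation}\label{perp}
\pi^\perp\mapsto\left(\pi^{\perp ii},\,-2\partial_j\pi^{\perp ij}\right),
\end{equation}
which is an isomorphism by comparison of Fourier weights. The constraints therefore give $\pi^\perp=O(\|z\|^2)$ as an analytic function of $z=(E,P,\Psi,p)$. Substituting in $\tilde H$ defines the analytic function $H_R(z)$, and (\ref{quadH}) gives (\ref{expansion}).

Let $\langle\cdot,\cdot\rangle$ be the inner product of $\|\cdot\|$, and let $G$ be the gradient of $H_R$ with respect to it. Hamilton's equations read
\begin{equation}\label{abstract}
\dot z=JG(z).
\end{equation}
Here $J$ is a skew Fourier multiplier whose size is half the linear frequency. Both frequencies grow at most linearly in $k$, so $\|Jf\|\leq C\|f\|_1$. The Hessian $B(z)=dG(z)$ is self-adjoint. Choose $r_0$ so that $1\leq B\leq3$ and $\frac12\|z\|^2\leq H_R\leq2\|z\|^2$ for $\|z\|\leq3r_0$.

\emph{Estimates.} We use the standard method of frequency truncation \cite{Majda}. Replace $J$ by $J_\ell$, its restriction to $|k|\leq\ell$. Then (\ref{abstract}) is an ordinary differential equation that conserves $H_R$. Its solution satisfies $\|z\|\leq2\|z_0\|$, so it is global. It is smooth because $z-z_0$ has bounded frequency support.

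Since $G$ commutes with translations, for $|I|=n\geq1$ we have
\begin{equation}
\partial^IG(z)=B\,\partial^Iz+F_I .
\end{equation}
The remainder $F_I$ is a sum of terms $d^jG(\partial^{I_1}z,\dots,\partial^{I_j}z)$ with $j\geq2$, all $|I_i|\geq1$ and $\sum|I_i|=n$. Put $e_I=\langle\partial^Iz,B\,\partial^Iz\rangle$, which is comparable to $\|\partial^Iz\|^2$. Skewness of $J_\ell$ cancels the term that would lose a derivative, leaving
\begin{equation}
\dot e_I=\langle\partial^Iz,\dot B\,\partial^Iz\rangle+2\langle B\,\partial^Iz,J_\ell F_I\rangle,\qquad \|\dot B\|\leq C\|\dot z\|\leq C\|z\|_1 .
\end{equation}

For $n=1$ we have $F_I=0$, so $|\dot e_I|\leq C\|z\|_1^3$. Together with the conservation of $H_R$, this bounds $\|z\|_1$ for $|t|\leq(C\|z_0\|_1)^{-1}$.

For $n\geq2$, each term of $\partial F_I$ distributes $n+1$ derivatives among at least two factors. No factor carries more than $n$ of them, and at most one carries $n$. Thus $|\dot e_I|\leq C_n(1+\|z\|_n^2)$, where $C_n$ depends only on a bound for $\|z\|_{n-1}$. Gr\"onwall's inequality and induction bound every $\|z\|_n$ on the same time interval, uniformly in $\ell$.

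\emph{Convergence.} Let $z$ and $z'$ be the solutions with cutoffs $\ell\leq\ell'$. Put $w=z-z'$ and $\bar B=\int_0^1B(z'+\theta w)d\theta$. Then
\begin{equation}
\dot w=J_\ell\bar Bw+(J_\ell-J_{\ell'})G(z'),
\end{equation}
and the last term is $O(1/\ell)$ because $\|G(z')\|_2$ is bounded. Skewness gives
\begin{equation}
\left|\frac{d}{dt}\langle w,\bar Bw\rangle\right|\leq C\|w\|^2+C\ell^{-2}.
\end{equation}
The approximations therefore converge in $\|\cdot\|$, and by interpolation in every $\|\cdot\|_n$. The same estimate without cutoffs proves uniqueness.

The limit conserves $H_R$, so $\|z(t)\|\leq2\|z_0\|$ for as long as it exists. The existence time from any point of the solution depends only on $\|z\|_1$, which gives the continuation criterion. The pointwise bounds follow from Steps 1 and 3 of appendix \ref{app:A}.

\emph{The full equations.} Let $H_{\rm tot}=\tilde H+\int(N^i\mathcal H_i+\mu\,\tr\pi)$. Choose $(N^i,\mu)\in X\times H^1$ so that $\delta H_{\rm tot}/\delta\pi$ is TT in the flat metric. This linear system is the transpose of the one that determined $\pi^\perp$, so it has a unique solution.

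With this choice $H_{\rm tot}$ is stationary in $\pi^\perp$. Equation (\ref{abstract}) then consists of Hamilton's equations of $H_{\rm tot}$ for $\gamma$, $\Psi$ and $p$, together with the TT part of the equation for $\pi$. So the residual $\mathcal R=\dot\pi+\delta H_{\rm tot}/\delta\gamma$ has no TT part. It lies in $H^{-1}$ because the solution is smooth.

The constraints $\tr\pi$ and $\mathcal H_i$ vanish for all $t$. They also commute weakly with $H_{\rm tot}$, because they close among themselves and generate symmetries of $\tilde H$. Differentiating them in time gives $\gamma_{ij}\mathcal R^{ij}=0$ and $D_j\mathcal R^{ij}=0$. This system is a small perturbation of (\ref{perp}), so $\mathcal R=0$. Rescaling by $\Omega$ as in appendix \ref{app:A} completes the proof.

\subsection{Proof of Theorem \ref{thm:global}}

Now $s=2$, and we set the shift to zero. The differential of $\tilde H$ takes values in $\mathcal B^*=X^*\times H^2\times H^{-2}\times H^2$. By (a), $H^2\subset X$ and $X^*\subset H^{-2}$. The Hamiltonian vector field
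\begin{equation}
\left(\frac{\delta\tilde H}{\delta\pi},\,-\frac{\delta\tilde H}{\delta\gamma},\,\frac{\delta\tilde H}{\delta p},\,-\frac{\delta\tilde H}{\delta\Psi}\right)
\end{equation}
therefore takes values in $\mathcal B$ itself. It is analytic, bounded and Lipschitz on a small ball.

Fix $r_1$ so small that the ball of radius $2r_1$ lies in this region, and that the gauge change of appendix \ref{app:A} maps it into the region where (\ref{quadH}) is coercive. By Picard's theorem there is a time $T>0$ such that all data with $\|Z\|_{\mathcal B}\leq r_1$ evolve for $|t|\leq T$ within the ball of radius $2r_1$.

The flow conserves $\tilde H$. It is smooth and commutes with translations, so smooth data remain smooth. For smooth solutions, Noether's theorem applies to compactly supported diffeomorphisms and conformal rescalings. It shows that $\mathcal H_i=\tr\pi=0$ is preserved.

At time $T$ we pass to the gauge $\gamma=\delta+2E$. This leaves $\tilde H$ unchanged, and (\ref{quadH}) gives
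\begin{equation}
\|Z\|_{\mathcal B}\leq C\sqrt{\tilde H}=C\sqrt{H_R}.
\end{equation}
If $r_0$ is small enough, the right side is at most $r_1$. We can then evolve for a further time $T$, and repeat the step indefinitely in both time directions.

On each interval, rescale by $\Omega$ and undo the time independent coordinate changes made so far. The pieces join continuously and solve the same first order equations with zero shift. They form a smooth solution for all $t$. The stated bounds follow at each time from the last inequality and from Steps 1 and 3 of appendix \ref{app:A}.

\end{document}
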